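\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Um{U_{\max}}
\newcommand\av[1]{\langle #1\rangle}
\newcommand\one{\mathbf{1}}

\title[Flame acceleration in tubes]{Flame acceleration by thermal expansion and wall friction in semi-infinite tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study a premixed flame ignited at the closed end of a semi-infinite tube with no-slip walls. The model is the zero Mach number system, with an arbitrary Lewis number and a reaction rate that vanishes linearly at the temperature of the fresh gas. For creeping flow, we prove the acceleration criterion derived formally by Akkerman, Law, Bychkov and Eriksson. There is an explicit critical expansion ratio, equal to $3$ for a plane channel and to $2$ for a circular pipe. Below it, the distance travelled by the flame is of order $t$, whatever the width of the tube. Above it, this distance grows exponentially in all sufficiently wide tubes. The results hold for every global weak solution, and such solutions are shown to exist. When inertia is retained, the same supercritical condition excludes laminar propagation at bounded speed. The proof of acceleration rests on a differential inequality for a weighted integral of a small power of the temperature.
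\end{abstract}
\maketitle

\section{Introduction}
We consider the balance laws of zero Mach number combustion \cite{MS,Lions},
\begin{equation}\label{B}\tag{B}
\begin{cases}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\
\partial_t(\rho\theta)+\nabla\cdot(\rho\theta u)=\Delta\theta+w,\\
\partial_t(\rho Y)+\nabla\cdot(\rho Yu)=\kappa\Delta Y-w,
\end{cases}
\qquad \rho=\frac1{1+q\theta},\quad w=\rho Yf(\theta),
\end{equation}
in a tube $\Omega\subset\R^d$, $d\geq2$, with $u\cdot n=\partial_n\theta=\partial_nY=0$ on $\partial\Omega$. Here $\theta\geq0$ is the excess temperature, $Y\in[0,1]$ the fraction of fuel, $\rho$ the density and $u$ the velocity. The Lewis number is $1/\kappa>0$ and the heat release is $q>0$. The ratio of the densities of the fresh and burnt gases is the \emph{expansion ratio}
\[
\Theta=1+q.
\]
Except in Theorem \ref{thm:inertia}, the flow is creeping (the Prandtl number is infinite):
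\begin{equation}\label{S}\tag{S}
-\Delta u+\nabla p=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
The velocity is not solenoidal: \eqref{B} imposes $\nabla\cdot u=q(\Delta\theta+w)$, and this expansion alone drives the flow.

Points are written $(x,y)\in\R\times\R^{d-1}$. We make three assumptions throughout.
\begin{enumerate}[label=$(\mathsf{A}_{\arabic*})$]
\item The domain $\Omega$ is smooth and connected, $\Omega\cap\{x<0\}$ is bounded, and $\Omega\cap\{x>0\}=(0,\infty)\times\omega$ for a smooth bounded domain $\omega\subset\R^{d-1}$.
\item\label{A2} The function $f$ is bounded and Lipschitz on $[0,\infty)$, $f(0)=0$, the derivative $a=f'(0)$ exists, and $\inf_{\theta>0}f(\theta)/\min(\theta,1)>0$.
\item\label{A3} The initial values $\theta_0\geq0$ and $Y_0\in[0,1]$ are Lipschitz, $\theta_0$ is nonzero with bounded support, and $1-Y_0\leq C\theta_0$ for some $C$.
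\end{enumerate}
An example is the shifted Arrhenius rate $f(\theta)=e^{-E/(1+q\theta)}-e^{-E}$, $E>0$, with $Y_0=1$ and an arbitrarily weak spark $\theta_0$.

Our question is whether the flame keeps a bounded speed. The closest earlier works treat the following settings.
\begin{itemize}
\item For an infinitely thin flame in a flow assumed to be parallel, Bychkov, Petchenko, Akkerman and Eriksson \cite{BPAE,ABPE} derived exponential acceleration formally and observed it numerically.
\item Assuming a Poiseuille flow ahead of a thin flame, Akkerman, Law, Bychkov and Eriksson \cite[Section 2]{ALBE} predicted acceleration for $\Theta>3$ in a channel and for $\Theta>2$ in a pipe. They left the behavior below these values undecided.
\item For flames of finite thickness, Kurdyumov and Matalon \cite{KM} found numerically that steady propagation ceases beyond critical conditions involving the width, the heat release and the Lewis number.
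\item At constant density, the speed-up of fronts by a prescribed shear flow is understood rigorously \cite{CKOR,Z,HZ}.
\item When the flame acts on the flow through buoyancy, in the Boussinesq approximation, the time-averaged burning rate in a channel is known to be bounded \cite{CKR,BCR,LR}.
\end{itemize}
We know of no earlier proof that thermal expansion produces an unbounded flame speed, or that it fails to do so below the predicted threshold. We prove both statements for \eqref{B}--\eqref{S}. Nothing is assumed about the shape or the thickness of the flame, and the cross-section is arbitrary.

\subsection{Organization of the paper}
The results are stated and discussed in the rest of this section. Section 2 collects the estimates on the reaction, on the flow and on small powers of the temperature. The theorems are deduced from them in Section 3.

\subsection{Motivations}
A slow flame in a tube can accelerate until it triggers a detonation. The classical explanation of the acceleration goes back to Shchelkin \cite{Sh}. The burnt gas expands and pushes the fresh gas. Wall friction turns this motion into a shear, which stretches the flame. The longer flame burns more fuel and pushes harder.

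Whether this loop diverges is a quantitative matter. A steady flame of speed $s$ that leaves the burnt gas at rest gives the fresh gas a mean velocity $V=(1-1/\Theta)s$. If the shear carries the tip of the flame at a speed of at least $\gamma V$, then steadiness requires $(\Theta-1)\gamma\leq\Theta$. In essence, the criterion of \cite{ALBE} takes for $\gamma$ the ratio of the maximal to the mean velocity. The difficulty is that an actual solution is not steady, and its velocity depends nonlocally on the reaction.

\subsection{Notations}
Integrals without a domain are taken over $\Omega$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. The mean over $\omega$ is $\av{\cdot}$. The \emph{cells} are $\Omega_0=\Omega\cap\{x<1\}$ and $\Omega_k=(k,k+1)\times\omega$, $k\geq1$. The mean of a function $\varphi$ over $\Omega_k$ is $[\varphi]_k$.

The Poiseuille profile $U(y)$ is defined by the conditions that $\Delta_yU$ is constant, $U=0$ on $\partial\omega$ and $\av U=1$. Its maximum is $\Um>1$. We set
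\[
P=1-Y,\qquad h=\rho\theta,\qquad v=u-q\nabla\theta,
\]
\[
m(t)=\int h,\qquad B(t)=\int w,\qquad D(t)=B(t)+\|\nabla\theta\|^2+\|\nabla P\|^2,
\]
\begin{equation}\label{eq:Q}
V(t)=\frac{qB(t)}{|\omega|},\qquad Q(t,x)=\min(x_+,1)\,\frac q{|\omega|}\int_{\Omega\cap\{x'<x\}}w .
\end{equation}
Thus $m$ is the total heat, $B$ is the burning rate, and $V$ is the mean velocity far ahead of the flame. Note that $0\leq Q\leq V$. The field $QUe_1$ is extended by zero for $x\leq0$.

The positive constants $c,C$ may change from line to line. They may depend on the data, but not on $t$ or on the parameters $\eps$ and $R$ introduced below. Differential inequalities in time hold in the sense of distributions. We will often use
\begin{equation}\label{eq:basic}
1=\rho+qh=\rho Y+\rho P+qh,\qquad\nabla h=\rho^2\nabla\theta,\qquad c\rho Yh\leq w\leq C\rho Yh .
\end{equation}

\subsection{Results}
A \emph{weak solution of \eqref{B}} is a triple $(\theta,Y,u)$, defined for all $t>0$, with $\theta\geq0$ and $0\leq Y\leq1$, such that for every $T>0$:
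\begin{itemize}
\item $\theta$ and $P$ belong to $L^\infty(0,T;L^1\cap L^\infty)\cap L^2(0,T;H^1)\cap C([0,T];L^2)$ and take their initial values;
\item $u\in(L^2+L^\infty)((0,T)\times\Omega)$;
\item the equations hold, with zero boundary fluxes, against test functions in $C_c^\infty((0,T)\times\overline\Omega)$.
\end{itemize}
Let $\mathcal V$ be the space of solenoidal fields in $H^2\cap H^1_0(\Omega;\R^d)$. The triple is a \emph{weak solution of \eqref{B}--\eqref{S}} if, in addition, $u-QUe_1\in L^2((0,T)\times\Omega)$ for every $T$ and, for almost every $t$,
\begin{equation}\label{eq:weakS}
\int(u-QUe_1)\cdot\Delta\zeta=\int Q_xU\,\partial_x\zeta_1\qquad\text{for all }\zeta\in\mathcal V.
\end{equation}
This is the identity $\int u\cdot\Delta\zeta=0$ given by \eqref{S}, rewritten using that $\Delta_yU$ is constant and that $\zeta$ has zero flux through every cross-section.

We locate the flame at $X(t)=\inf\{s\geq0:\int_{\{x>s\}}h\leq1\}$. The first result shows that $X$ and $m$ have the same order of growth.

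\begin{thm}\label{thm:existence}
System \eqref{B}--\eqref{S} has a weak solution. Every weak solution satisfies, for all $t\geq0$,
\[
c(1+t)\leq m(t)\leq Ce^{Ct},\qquad c\,m(t)-C\leq X(t)\leq C\,m(t).
\]
\end{thm}

The actual growth is governed by the two numbers
\[
\Theta_c=\frac{\Um}{\Um-1},\qquad
\gamma=\sup\left\{\av{U\phi^2}:\ \phi\in H^1(\omega),\ \av{\phi^2}=1,\ \av{|\nabla\phi|^2}\leq a\right\}.
\]
Neither depends on the Lewis number.

\begin{thm}\label{thm:acceleration}
Assume $(\Theta-1)\gamma>\Theta$. Then there are $c,\sigma>0$ such that every weak solution of \eqref{B}--\eqref{S} satisfies
\[
m(t)\geq ce^{\sigma t}\qquad\text{for all }t\geq0.
\]
\end{thm}

\begin{thm}\label{thm:subcritical}
Every weak solution of \eqref{B}--\eqref{S} satisfies
\[
m(t)\leq C(1+t)\quad\text{if }\Theta<\Theta_c,\qquad m(t)\leq C(1+t)^3\quad\text{if }\Theta=\Theta_c.
\]
\end{thm}

Together, these theorems identify $\Theta_c$ as the exact threshold.

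\begin{cor}\label{cor:threshold}
Consider \eqref{B}--\eqref{S} in the dilated tubes $L\Omega$, $L>0$. If $\Theta>\Theta_c$ and $L$ is large enough, then $X(t)$ grows exponentially for all initial values and all weak solutions. If $\Theta\leq\Theta_c$, it never does, whatever $L$.

For a plane channel of half-width $L$, $\Theta_c=3$. For a circular pipe of radius $L$, $\Theta_c=2$. When $\Theta>\Theta_c$, exponential growth occurs as soon as
\[
aL^2>\frac{3(\Theta-1)}{4(\Theta-3)}\quad\text{(channel)},\qquad aL^2>\frac{2(\Theta-1)}{\Theta-2}\quad\text{(pipe)}.
\]
\end{cor}

The last result uses no momentum equation, so it applies to the zero Mach number Navier--Stokes system at any Prandtl number $\Pr>0$. For that system, a laminar flow ahead of the flame is a parallel flow $W(t,y)e_1$, where
\begin{equation}\label{eq:W}
\partial_tW-\Pr\Delta_yW=\Pi(t)\ \text{ in }\omega,\qquad W=0\ \text{ on }\partial\omega,\qquad\av W=V(t),
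\end{equation}
and $\Pi$ is the pressure drop per unit length.

\begin{thm}\label{thm:inertia}
Assume $(\Theta-1)\gamma>\Theta$. Let $(\theta,Y,u)$ be a weak solution of \eqref{B} with $u$ bounded on $(0,\infty)\times\Omega$, and let $W$ be a bounded weak solution of \eqref{eq:W}. Let $s(t)\geq0$ be measurable, with $\liminf_{t\to\infty}\int_{(s(t),s(t)+1)\times\omega}h>0$. Then
\[
\liminf_{T\to\infty}\frac1{T^2}\int_0^T\big\|u-\one_{\{x>s(t)\}}We_1\big\|^2\,dt>0 .
\]
\end{thm}

\subsection{Comments}
A laminar flame located at $s(t)$ separates gas at rest from a parallel flow, up to a disturbance of bounded energy. Theorem \ref{thm:inertia} rules out all such regimes with bounded velocity, whether steady, pulsating or chaotic. If the velocity stays bounded, the energy of the disturbance must grow at least linearly on average.

If $\omega$ is convex, then $\Um\geq3/2$ \cite{HLP}, so $\Theta_c\leq3$. Typical flames have $\Theta$ between $5$ and $8$ \cite{ALBE} and are therefore supercritical for every convex cross-section. Since $\gamma>1$, every fixed tube also gives acceleration when $\Theta$ is large and $a$ is fixed. The variational problem defining $\gamma$ is known: it gives the limit of the ratio of speed to amplitude for KPP fronts in strong prescribed shear flows \cite{Z,HZ}.

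The proof of Theorem \ref{thm:acceleration} does not track the tip of the flame. It follows $S=\int\psi Z$, where $Z=\min(1,(h/\delta)^\eps)$, $\eps$ is small, and $\psi(y)$ is the square of a nearly optimal function in the definition of $\gamma$. This integral measures the volume of the gas that is either burnt or warm enough to ignite within a time of order $1/\eps$. The shear increases it at a rate close to $(\Theta-1)\gamma B$, while the burnt volume grows at the rate $\Theta B$. The excess consists of fresh gas, in which the reaction amplifies $Z$ exponentially.

This requires that little cold gas be depleted of fuel, and for $\kappa\neq1$ no comparison principle guarantees it. We compare $P$ with a small power of $\theta$ at the same time. Comparisons with such a loss in the exponent were used for a nonlocal KPP equation by Bouin, Henderson and Ryzhik \cite{BHR} and for non-cooperative KPP systems by Girardin \cite{G}. Their Gaussian estimates are not uniform for our growing drift. We prove an integral version instead, with a functional of the kind introduced by Masuda and Takahashi \cite{MT}.

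Several questions remain open. With inertia, we do not prove acceleration itself. We do not treat rates with an ignition cut-off, and we do not identify the optimal $\sigma$. Finally, the case of narrow tubes with $\Theta>\Theta_c$ and $(\Theta-1)\gamma\leq\Theta$ is not decided here.

\section{Preliminaries}
In this section $(\theta,Y,u)$ is a weak solution of \eqref{B}.

\subsection{Chain rules}
By \eqref{eq:basic}, the first two equations of \eqref{B} give, for almost every $t$,
\begin{equation}\label{eq:div}
\int v\cdot\nabla\varphi=-q\int w\varphi\qquad\text{for all }\varphi\in H^1\cap W^{1,1}(\Omega).
\end{equation}
The second equation also reads $\partial_th+\nabla\cdot(hv-\rho^{-1}\nabla h)=w$.

\begin{lem}
Let $H(\theta,P)$ and $F(h)$ be of class $C^2$, and let $\chi(x,y)$ be Lipschitz with bounded support. Then
\begin{align}
\frac d{dt}\int\rho H\chi&=\int\rho Hu\cdot\nabla\chi-\nabla\theta\cdot\nabla(H_\theta\chi)-\kappa\nabla P\cdot\nabla(H_P\chi)+(H_\theta+H_P)w\chi,\label{eq:chainH}\\
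\frac d{dt}\int F(h)\chi&=\int\Big(\rho wF'(h)-v\cdot\nabla F(h)-F''(h)\frac{|\nabla h|^2}\rho\Big)\chi-\frac{\nabla F(h)\cdot\nabla\chi}\rho.\label{eq:chainF}
\end{align}
If $H(0,0)=0$, then \eqref{eq:chainH} also holds when $\chi$ is constant for large $x$.
\end{lem}

\begin{proof}
On a bounded time interval, $\rho$ is bounded away from zero. The functions $\rho-1$, $h$ and $\rho P$ are bounded, belong to $L^2_tH^1$, and have time derivatives in $L^2_t(H^1)'$. Mollification in time thus justifies the chain rule for $C^2$ functions of $(z_0,z_1,z_2)=(\rho,h,\rho P)$. Apply it to $\mathcal H(z)=z_0H(z_1/z_0,z_2/z_0)$. By homogeneity, $\sum z_i\partial_i\mathcal H=\rho H$ and $\sum z_i\nabla(\partial_i\mathcal H)=0$, which gives \eqref{eq:chainH}.

For \eqref{eq:chainF}, test the equation of $h$ with $F'(h)\chi$ and use \eqref{eq:div} with $\varphi=hF'(h)\chi$. For the last claim, multiply $\chi$ by $\chi_R=\min(1,(R-x)_+)$ and let $R\to\infty$. The terms containing $\nabla\chi_R$ vanish, since $\rho Hu\in L^1$ and $\nabla\theta,\nabla P\in L^2$.
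\end{proof}

\subsection{Dissipation and comparison between fuel and temperature}
We fix $A\geq1$ with $2\kappa(1+A)\geq(1+\kappa)^2+1$ and set $H^0=(\theta-P)^2+AP^2$. Then $H^0_\theta+H^0_P=2AP$ and
\begin{equation}\label{eq:coercive}
\begin{aligned}
\nabla\theta\cdot\nabla H^0_\theta+\kappa\nabla P\cdot\nabla H^0_P&=2|\nabla\theta|^2-2(1+\kappa)\nabla\theta\cdot\nabla P+2\kappa(1+A)|\nabla P|^2\\
&\geq|\nabla\theta|^2+|\nabla P|^2.
\end{aligned}
\end{equation}
The following estimates do not depend on the velocity.

\begin{prop}\label{prop:global}
Let $\beta=2\kappa/(1+\kappa)^2$. Then $P=0$ almost everywhere on $\{\theta=0\}$, and
\begin{gather}
m'=B\leq Cm,\qquad\int(\rho P+qh)-\Theta m\ \text{ is constant},\label{eq:mass}\\
\int_{\{\theta>0\}}\rho P^2\theta^{-\beta}\leq Cm(t),\label{eq:comparison}\\
1+t+\int_0^tD\leq Cm(t).\label{eq:dissipation}
\end{gather}
\end{prop}

\begin{proof}
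We use \eqref{eq:chainH} with $\chi=1$. The choices $H=\theta$ and $H=P$ give \eqref{eq:mass}. The choice $H=H^0$ gives $\int_0^tD\leq Cm(t)$, since $m\geq m(0)>0$.

Next take $H=P^2\vartheta^{-\beta}$, where $\vartheta=\theta+\eta$ and $\eta>0$. The dissipation is
\[
\beta(\beta+1)P^2\vartheta^{-\beta-2}|\nabla\theta|^2-2\beta(1+\kappa)P\vartheta^{-\beta-1}\nabla\theta\cdot\nabla P+2\kappa\vartheta^{-\beta}|\nabla P|^2.
\]
It is nonnegative because $(1+\kappa)^2\beta\leq2\kappa(\beta+1)$. Moreover $\beta\leq1/2$, and
\[
H_\theta+H_P=2P\vartheta^{-\beta}-\beta P^2\vartheta^{-\beta-1}\leq\frac2\beta-\frac\beta2P^2\vartheta^{-\beta-1}.
\]
This is clear if $\vartheta\geq1$, and follows from Young's inequality if $\vartheta\leq1$. By \ref{A3}, the initial value of $\int\rho H$ is bounded uniformly in $\eta$. Letting $\eta\to0$ proves the first claim and \eqref{eq:comparison}. It also shows that
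\[
\mathcal D=D+\int_{\{\theta>0\}}P^2\theta^{-\beta-1}w\qquad\text{satisfies}\qquad\int_0^t\mathcal D\leq Cm(t).
\]

It remains to prove that $\mathcal D\geq c$ for almost every $t$. The argument is a variant of the lower bound for the burning rate in \cite{CKOR}. Let $g=\theta+P$. On $\{g<3/4\}$ we have $w\geq c\theta$, hence
\[
\int_{\{g<3/4\}}(h+g^2)\leq C\mathcal D.
\]
Therefore $\varphi=\min(g,1/2)^2$ satisfies $\int|\nabla\varphi|\leq C\mathcal D$. The means $[\varphi]_k$ tend to zero, and $|[\varphi]_k-[\varphi]_{k+1}|\leq C\int_{\Omega_k\cup\Omega_{k+1}}|\nabla\varphi|$. So $[\varphi]_k\leq C\mathcal D$ for all $k$.

If $\mathcal D$ is smaller than some $c_0>0$, it follows that $\{g\geq1/2\}$ fills at most half of each cell. The Poincar\'e inequality for $(g-1/2)_+$ on each cell then gives $|\{g\geq3/4\}|\leq C\mathcal D$. Since $h\leq1/q$, we obtain $m\leq C\mathcal D$. In all cases $\mathcal D\geq\min(c_0,m(0)/C)$.
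\end{proof}

\subsection{Distance from the Poiseuille flow}
We use two classical facts.

First, every $F\in L^2(\Omega;\R^d)$ can be written
\begin{equation}\label{eq:stokes}
F=-\Delta\zeta+\nabla\pi,\qquad\zeta\in\mathcal V,\qquad\|\zeta\|_{H^2}+\|\nabla\pi\|\leq C\|F\|.
\end{equation}
This follows from the Poincar\'e inequality in $H^1_0(\Omega)$, the Lax--Milgram lemma and the regularity theory in uniformly $C^2$ domains \cite[Theorem III.2.1.1]{Sohr}.

Second, on a bounded Lipschitz domain, every $\varphi\in H^1_0$ with zero mean is the divergence of some $b\in H^2_0$ with $\|b\|_{H^2}\leq C\|\varphi\|_{H^1}$ \cite[Theorem III.3.3]{Galdi}.

In terms of $r=v-QUe_1$, conditions \eqref{eq:div} and \eqref{eq:weakS} read
\begin{equation}\label{eq:r}
\int r\cdot\nabla\varphi=-\int(qw-Q_xU)\varphi,\qquad
\int r\cdot\Delta\zeta=\int Q_xU\,\partial_x\zeta_1-q\nabla\theta\cdot\Delta\zeta,
\end{equation}
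for all $\varphi\in H^1$ with bounded support and all $\zeta\in\mathcal V$.

Fix a smooth function $\ell(x)$, constant for $x\leq1$ and equal to $x$ for $x\geq3$, with $0\leq\ell'\leq1$. Multiplying $\ell'$ by translates of a smooth cut-off gives functions $\ell_R$, equal to $\ell$ for $x\leq R$ and constant for $x\geq R+1$, that increase to $\ell$. They satisfy $0\leq\ell_R'\leq1$ and $|\ell_R''|\leq C$.

\begin{lem}\label{lem:stokes}
Let $w\in L^1\cap L^2$ and $\theta\in H^1$ be arbitrary, and define $Q$ by \eqref{eq:Q}. Then \eqref{eq:r} has a unique solution $r\in L^2$. There are $\lambda_0,C>0$, depending only on $\Omega$ and $q$, such that
\[
\|\Lambda r\|\leq C\big(\|\Lambda w\|+\|\Lambda\nabla\theta\|\big)\qquad\text{for }\Lambda=e^{\lambda\ell_R},\quad0\leq\lambda\leq\lambda_0.
\]
\end{lem}

\begin{proof}
Write $K=\|\Lambda w\|+\|\Lambda\nabla\theta\|$ and $g=qw-Q_xU$. Then $\|\Lambda Q_x\|\leq CK$, and $g$ has zero mean on every cell. Given $\pi$ with $\nabla\pi\in L^2$, let $\varphi_k=\chi_{k+1}(\pi-[\pi]_k)$. By the Poincar\'e inequality, $\nabla\varphi_k\to\nabla\pi$ in $L^2$. Hence the first condition in \eqref{eq:r} is equivalent to
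\[
\int r\cdot\nabla\pi=-\sum_{k\geq0}\int_{\Omega_k}g\,(\pi-[\pi]_k)\qquad\text{whenever }\nabla\pi\in L^2.
\]
The same approximation shows that $\nabla\pi$ is orthogonal to $\mathcal V$, so the decomposition \eqref{eq:stokes} is unique. Thus \eqref{eq:r} prescribes $\int r\cdot F$ for every $F\in L^2$, and the prescribed values satisfy
\begin{equation}\label{eq:dual}
\Big|\int r\cdot(-\Delta\zeta+\nabla\pi)\Big|\leq CK\,\big\|\Lambda^{-1}(|\nabla\zeta|+|\Delta\zeta|+|\nabla\pi|)\big\|.
\end{equation}
The case $\lambda=0$ and the Riesz theorem give existence and uniqueness.

Let $N=\|\Lambda r\|$, which is finite because $\Lambda$ is bounded. Decompose $\Lambda r=-\Delta\zeta+\nabla\pi$ as in \eqref{eq:stokes}. The function $\nabla\cdot(\Lambda\zeta)=\Lambda'\zeta_1$ is supported in $\{x\geq1\}$ and has zero mean on every cross-section. Split it with a partition of unity in $x$ subordinate to the intervals $(k,k+2)$, and solve the divergence equation in each $(k,k+2)\times\omega$. Summing gives $b\in H^2_0(\Omega)$ with
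\[
\nabla\cdot b=\Lambda'\zeta_1,\qquad\big\|\Lambda^{-1}(|\nabla b|+|\Delta b|)\big\|\leq C\lambda N.
\]
Set $\tilde\zeta=\Lambda\zeta-b\in\mathcal V$ and $\tilde\pi=\Lambda\pi-\int_1^x\Lambda'\av\pi$. Then $\Lambda^2r=-\Delta\tilde\zeta+\nabla\tilde\pi+\mathcal R$, where
\[
\mathcal R=2\Lambda'\partial_x\zeta+\Lambda''\zeta-\Delta b-\Lambda'(\pi-\av\pi)e_1,\qquad\|\Lambda^{-1}\mathcal R\|\leq C\lambda N.
\]
Multiply by $r$ and apply \eqref{eq:dual} to $(\tilde\zeta,\tilde\pi)$. This yields $N^2\leq CKN+C\lambda N^2$, and the estimate follows for small $\lambda$.
\end{proof}

Since $w$ is bounded, the case $\lambda=0$ shows that weak solutions of \eqref{B}--\eqref{S} satisfy
\begin{equation}\label{eq:rD}
\|r\|^2+\|Q_x\|^2\leq CD.
\end{equation}

\subsection{Localization of the leading edge}

\begin{prop}\label{prop:edge}
Assume either that \eqref{S} holds, and set $V_*=\Um V$, or that $u$ is bounded on $(0,\infty)\times\Omega$, and set $V_*=\|u\|_{L^\infty}$. Then there are $\lambda,C>0$ such that
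\begin{equation}\label{eq:edge}
\int(h^2+P^2)e^{2\lambda(x-\xi(t))}\leq C,\qquad\text{where}\quad\xi(t)=\int_0^tV_*+C\Big(1+t+\sqrt{t\,m(t)}\Big).
\end{equation}
Consequently, for all $\eps\in(0,1]$,
\begin{equation}\label{eq:tail}
\int_{\{x>\xi\}}(h^\eps+P^\eps)\leq\frac C\eps,\qquad0\leq\int_{\{x<\xi\}}\rho Y\leq|\omega|\xi-\Theta m+C.
\end{equation}
\end{prop}

\begin{proof}
Until $\lambda\leq\lambda_0$ is fixed, the constants do not depend on it. Let $\Lambda=e^{\lambda\ell_R}$ and
\[
I=\int\rho H^0\Lambda^2,\qquad D_\Lambda=\|\Lambda\nabla\theta\|^2+\|\Lambda\nabla P\|^2.
\]
The function $\rho H^0$ is comparable to $(\theta^2+P^2)/(1+\theta)$. Therefore
\[
c(h^2+P^2+w^2)\leq\rho H^0\leq C(\theta+P).
\]
If \eqref{S} holds, then $u_1\leq V_*+|r|+q|\nabla\theta|$, and $\|\Lambda r\|^2\leq C(I+D_\Lambda)$ by Lemma \ref{lem:stokes}. In the other case $u_1\leq V_*$. In both cases, \eqref{eq:chainH} and \eqref{eq:coercive} give
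\begin{equation}\label{eq:I}
\begin{aligned}
I'&\leq(2\lambda V_*+C)I-D_\Lambda+C\lambda\|\Lambda(\theta+P)\|(I+D_\Lambda)^{1/2}\\
&\leq(2\lambda V_*+C)I-\tfrac12D_\Lambda+C\lambda^2\|\Lambda\theta\|^2.
\end{aligned}
\end{equation}
On a bounded time interval $\theta$ is bounded, so $\|\Lambda\theta\|^2$ is at most a multiple of $I$. Gronwall's lemma then bounds $I$ and $\int D_\Lambda\,dt$ there, uniformly in $R$. By monotone convergence, the integrated form of \eqref{eq:I} holds with $\Lambda=e^{\lambda\ell}$, and all its terms are finite. We use this weight from now on.

We need a bound on $\|\Lambda\theta\|$ that does not involve $\sup\theta$. Let $g_k=([\theta]_k-1)_+$; only finitely many $g_k$ are nonzero. The Poincar\'e and Jensen inequalities give
\[
\int_{\Omega_k}\theta^2\leq C\int_{\Omega_k}\big(|\nabla\theta|^2+\rho H^0\big)+Cg_k^2,\qquad g_k\leq C\int_{\Omega_k}\rho H^0.
\]
Furthermore, $g_k^2-g_{k+1}^2\leq2g_k|g_k-g_{k+1}|\leq CD^{1/2}g_k$, so that
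\[
(1-e^{-2\lambda})\sum_{k\geq0}g_k^2e^{2\lambda k}\leq\sum_{k\geq0}(g_k^2-g_{k+1}^2)e^{2\lambda k}\leq CD^{1/2}I.
\]
Hence $\|\Lambda\theta\|^2\leq C(D_\Lambda+I)+C\lambda^{-1}D^{1/2}I$. We insert this in \eqref{eq:I} and fix $\lambda$ small enough to absorb $D_\Lambda$:
\[
I'\leq\big(2\lambda V_*+C+CD^{1/2}\big)I.
\]
By \eqref{eq:dissipation}, $\int_0^tD^{1/2}\leq C\sqrt{t\,m(t)}$. Gronwall's lemma now gives \eqref{eq:edge}.

The first estimate in \eqref{eq:tail} follows by H\"older's inequality. For the second, integrate $\rho Y=1-(\rho P+qh)$ over $\{x<\xi\}$, and use \eqref{eq:mass} and the first estimate with $\eps=1$.
\end{proof}

\subsection{A differential inequality for small powers of the temperature}
In this subsection we assume $q\gamma>\Theta$. There is then a smooth function $\psi>0$ on $\R^{d-1}$, constant outside a compact set, such that
\begin{equation}\label{eq:psi}
\av\psi=1,\qquad\Big\langle\frac{|\nabla\psi|^2}{4\psi}\Big\rangle<a,\qquad\mu:=\av{U\psi}>\frac\Theta q.
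\end{equation}
Indeed, take $\psi=(1-\eta)\phi^2+\eta$, where $\eta>0$ is small and $\phi$ is a normalized smooth approximation of a nearly optimal function in the definition of $\gamma$. Then $|\nabla\psi|^2/(4\psi)\leq(1-\eta)|\nabla\phi|^2$.

We fix $\Gamma_1$ and $\Gamma$ with $\Theta<\Gamma_1<\Gamma<q\mu$. For $0<\eps\leq1/2$ and $0<\delta\leq\min(1,1/(4q))$, we define
\[
Z=\min\big(1,(h/\delta)^\eps\big),\qquad S=\int\psi Z,\qquad S_0=\int_{\{h<\delta\}}\psi Z,\qquad J=-\int\psi v\cdot\nabla Z.
\]

\begin{prop}\label{prop:S}
Suppose that one of the two assumptions of Proposition \ref{prop:edge} holds. For every sufficiently small $\delta$, there are $c_1,C>0$ with the following properties for all sufficiently small $\eps$. We have $Z\in H^1\cap W^{1,1}$ for almost every $t$, $S\leq C(\xi+1/\eps)$, and
\begin{equation}\label{eq:main}
S'\geq J+\frac{c_1}\eps\|\nabla Z\|^2+c_1\eps S_0+c_1\eps(S-\Gamma m)-C\eps(1+D).
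\end{equation}
\end{prop}

\begin{proof}
In this proof, constants that depend on $\delta$ are written $C_\delta$.

\emph{Step 1: the chain rule for $Z$.} The bound on $S$ follows from \eqref{eq:tail}. The tails are locally uniform in time by \eqref{eq:edge}, so $S$ is continuous. We claim that
\begin{equation}\label{eq:step1}
S'\geq J+\int_{\{0<h<\delta\}}\Big[\frac{1-\eps}\eps\,\frac{\psi|\nabla Z|^2}{\rho Z}-\frac{\nabla Z\cdot\nabla\psi}\rho+\eps\psi Z\,\frac w\theta\Big].
\end{equation}
Apply \eqref{eq:chainF} on $(0,T)$ with $\chi=\psi\chi_R^2$ and $F=F_j$. Here $F_j$ is $C^2$, concave and nondecreasing, equals $((h+1/j)/\delta)^\eps$ on $[0,\delta]$, and is constant on $[\delta+1/j,\infty)$.

On $\{h\geq\delta\}$, the gradient $\nabla F_j(h)$ tends to zero in $L^2$, and the other terms are nonnegative. On $\{h<\delta\}$, we have $(F_j')^2\leq F_j|F_j''|$. By Young's inequality, the two terms containing $\nabla F_j(h)$ are there bounded by half of the term containing $F_j''$, plus $C\int_{\{x<R\}}(1+|v|^2)F_j(h)$. The function $(1+|v|^2)Z$ is integrable on $(0,T)\times\Omega$. Letting $j\to\infty$ and then $R\to\infty$, Fatou's lemma gives
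\[
\int_0^T\!\!\int_{\{0<h<\delta\}}h^{\eps-2}|\nabla h|^2<\infty.
\]
Thus $\sqrt Z\in L^2(0,T;H^1)$ and $\nabla Z\in(L^1\cap L^2)((0,T)\times\Omega)$. We can now take the same two limits in \eqref{eq:chainF} between any two times, using Fatou's lemma for the nonnegative terms and dominated convergence for the others. This proves \eqref{eq:step1}.

\emph{Step 2: the cold gas.} Fix $\tau\in(0,\min(a,1/4))$ so small that
\[
G=(1-\tau)(a-\tau)\psi-\frac{1+\tau}{1-2\tau}\,\frac{|\nabla\psi|^2}{4\psi}
\]
has positive mean over $\omega$. This is possible by \eqref{eq:psi}. For small $\delta$, we have $\rho f(\theta)/\theta\geq a-\tau$ and $1\leq1/\rho\leq1+\tau$ on $\{0<h<\delta\}$. Also,
\[
Y\geq1-\tau-\frac{P^2}{4\tau},\qquad|\nabla Z\cdot\nabla\psi|\leq\frac{1-2\tau}\eps\,\frac{\psi|\nabla Z|^2}Z+\frac{\eps Z}{1-2\tau}\,\frac{|\nabla\psi|^2}{4\psi}.
\]
Finally, \eqref{eq:comparison} implies
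\begin{equation}\label{eq:cold}
\int_{\{h<2\delta\}}P^2\leq C\delta^\beta m.
\end{equation}
For $\eps\leq\tau$, inequality \eqref{eq:step1} therefore yields
\begin{equation}\label{eq:step2}
S'\geq J+\frac c\eps\|\nabla\sqrt Z\|^2+\eps\int_{\{h<\delta\}}GZ-C\eps\delta^\beta m.
\end{equation}

We next replace $G$ by its mean. For a bounded function $g(y)$, a number $\eta>0$ and $z\in H^1(\Omega;[0,1])$,
\begin{equation}\label{eq:average}
\Big|\int(g-\av g)z^2\Big|\leq\eta\int z^2+C_{g,\eta}\big(1+\|\nabla z\|^2\big).
\end{equation}
Indeed, on each cross-section one may subtract $\av z^2$ from $z^2$ and apply the Poincar\'e inequality. The region $\{x<0\}$ contributes a constant.

Take $z=\sqrt Z$ on $\{h<\delta\}$ and $z=(2-h/\delta)_+$ elsewhere. Then $\|\nabla z\|^2\leq\|\nabla\sqrt Z\|^2+C_\delta D$. On $\{\delta\leq h<2\delta\}$, either $P\geq1/2$ or $w\geq c\delta$. By \eqref{eq:cold}, this set has measure at most $C\delta^\beta m+C_\delta B$. So \eqref{eq:average}, with $g=G$ and $\eta=\av G/2$, gives
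\[
\int_{\{h<\delta\}}GZ\geq cS_0-C\|\nabla\sqrt Z\|^2-C\delta^\beta m-C_\delta(1+D).
\]
We insert this in \eqref{eq:step2} and use $|\nabla Z|\leq2|\nabla\sqrt Z|$. For small $\eps$,
\begin{equation}\label{eq:step2bis}
S'\geq J+\frac{c_1}\eps\|\nabla Z\|^2+2c_1\eps S_0-C_1\eps\delta^\beta m-C_\delta\eps(1+D),
\end{equation}
where $c_1$ and $C_1$ depend neither on $\delta$ nor on $\eps$.

\emph{Step 3: the hot gas.} Now take $z=\min(1,(2h/\delta-1)_+)$. Where $z>0$, \eqref{eq:basic} gives $\rho Y\leq C_\delta w$, hence $1\leq C_\delta w+\rho P+qh$. By \eqref{eq:mass},
\[
\int z^2\leq\Theta m+C_\delta(1+B).
\]
Then \eqref{eq:average}, with $g=\psi$ and $\eta=\Gamma_1/\Theta-1$, gives
\[
S-S_0\leq\int\psi z^2\leq\Gamma_1m+C_\delta(1+D).
\]
We use this for one half of the term $2c_1\eps S_0$ in \eqref{eq:step2bis}. Inequality \eqref{eq:main} follows whenever $C_1\delta^\beta\leq c_1(\Gamma-\Gamma_1)$.
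\end{proof}

\section{Proofs}
We begin with the upper bounds, which need only Proposition \ref{prop:edge}. We then prove the results that use Proposition \ref{prop:S}, and we construct solutions last.

\subsection{Subcritical and critical expansion (Theorem \ref{thm:subcritical})}
Since $|\omega|V=qm'$, estimates \eqref{eq:edge} and \eqref{eq:dissipation} give
\begin{equation}\label{eq:xi}
|\omega|\xi\leq q\Um m+C\sqrt{(1+t)m}\leq Cm.
\end{equation}
By \eqref{eq:tail}, it follows that
\begin{equation}\label{eq:fuel}
0\leq\int_{\{x<\xi\}}\rho Y\leq(q\Um-\Theta)m+C\sqrt{(1+t)m}.
\end{equation}
Both estimates hold for every value of $\Theta$, and $q\Um-\Theta=(\Um-1)(\Theta-\Theta_c)$.

If $\Theta<\Theta_c$, then \eqref{eq:fuel} gives $m\leq C(1+t)$. If $\Theta=\Theta_c$, then \eqref{eq:basic}, \eqref{eq:tail} and \eqref{eq:fuel} give
\[
m'=B\leq C\int_{\{x<\xi\}}\rho Y+C\int_{\{x>\xi\}}h\leq C\sqrt{(1+t)m}.
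\]
Integration yields $m\leq C(1+t)^3$.\qed

\subsection{Exponential acceleration (Theorem \ref{thm:acceleration} and Corollary \ref{cor:threshold})}

\begin{proof}[Proof of Theorem \ref{thm:acceleration}]
Fix $\delta$ as in Proposition \ref{prop:S}. We first bound $J$ from below. Write $\psi=\mu+(\psi-\mu)$. For the first part, use \eqref{eq:div}. For the second, write $v=QUe_1+r$ and integrate by parts in $x$. Since $\av{(\psi-\mu)U}=0$,
\[
J=q\mu\int wZ+\int_{\{x>0\}}Q_x(\psi-\mu)U\,(Z-\av Z)-\int(\psi-\mu)\,r\cdot\nabla Z.
\]
The large quantity $Q$ now appears only through $Q_x$. By the Poincar\'e inequality in $\omega$ and \eqref{eq:rD}, the last two integrals are bounded in absolute value by $CD^{1/2}\|\nabla Z\|$. Hence
\[
J+\frac{c_1}\eps\|\nabla Z\|^2\geq q\mu\int wZ-C\eps D.
\]

Fix $\alpha\in(0,1)$ such that $c_2:=\alpha q\mu-\Gamma>0$. On $\{Z<\alpha\}$ we have $h<\delta$ and $w\leq Ch\leq C\alpha^{1/\eps-1}Z$. For small $\eps$, therefore,
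\[
q\mu\int wZ\geq\alpha q\mu B-C\alpha^{1/\eps-1}S_0\geq(\Gamma+c_2)B-c_1\eps S_0.
\]
Set $\sigma=c_1\eps$ and $E=S-\Gamma m$. Then \eqref{eq:main} becomes
\begin{equation}\label{eq:E}
E'\geq\sigma E+c_2B-C\eps(1+D).
\end{equation}

Consider the nondecreasing function
\[
M(t)=m(0)+\int_0^te^{-\sigma t'}B(t')\,dt'=e^{-\sigma t}m(t)+\sigma\int_0^te^{-\sigma t'}m(t')\,dt'.
\]
An integration by parts and \eqref{eq:dissipation} show that $\int_0^te^{-\sigma t'}(1+D)\,dt'\leq CM(t)$. Since $E(0)\geq-\Gamma m(0)$, integrating \eqref{eq:E} gives
\[
e^{-\sigma t}E(t)\geq(c_2-C\eps)M(t)-(\Gamma+c_2)m(0).
\]
For $t\geq1/\sigma$, \eqref{eq:dissipation} also gives $M(t)\geq e^{-1}m(1/\sigma)\geq c/\eps$. We can thus fix $\eps$ so small that $E(t)\geq e^{\sigma t}$ for all $t\geq1/\sigma$.

On the other hand, $E\leq S\leq C(m+1/\eps)$ by Proposition \ref{prop:S} and \eqref{eq:xi}. As $m\geq m(0)>0$, the theorem follows.
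\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The orders of growth of $X$ and $m$ agree by Theorem \ref{thm:existence}. A dilation by $L$ leaves $\Um$ unchanged and replaces $a$ by $aL^2$ in the definition of $\gamma$. Any fixed normalized $\phi$ is admissible for large $L$, so $\gamma\to\Um$ as $L\to\infty$. The first part now follows from Theorems \ref{thm:acceleration} and \ref{thm:subcritical}.

In the channel, $U=\frac32(1-y^2/L^2)$. Take $\phi$ proportional to $e^{-ay^2}$. Restricting a Gaussian density to a centered ball decreases its second moment, so $\av{y^2\phi^2}\leq1/(4a)$ and $\av{|\phi'|^2}=4a^2\av{y^2\phi^2}\leq a$. Hence $\gamma\geq\frac32(1-1/(4aL^2))$.

In the pipe, $U=2(1-|y|^2/L^2)$. Taking $\phi$ proportional to $e^{-a|y|^2/2}$ gives, in the same way, $\gamma\geq2(1-1/(aL^2))$. In each case the stated condition implies $(\Theta-1)\gamma>\Theta$.
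\end{proof}

\subsection{Flows with inertia (Theorem \ref{thm:inertia})}
Let $\mathcal E(t)=\|u-\one_{\{x>s(t)\}}We_1\|^2$. We may assume that $\mathcal E$ is integrable on bounded intervals. Proposition \ref{prop:edge} gives $\Theta m\leq|\omega|\xi+C\leq C(1+t+\sqrt{tm})$. Hence $m+\xi\leq C(1+t)$.

Since $h\leq1/q$, we can choose $\delta$ in Proposition \ref{prop:S} and a time $t_0$ such that, for $t\geq t_0$, the set $\{h\geq\delta\}$ fills a fixed fraction of $(s(t),s(t)+1)\times\omega$. On this set $Z=1$. The Poincar\'e and trace inequalities then give $\|1-Z(t,s(t),\cdot)\|_{L^2(\omega)}\leq C\|\nabla Z\|$. Therefore
\begin{align*}
J&\geq\int_\omega\psi W\,Z(t,s(t),y)\,dy-C(\mathcal E+D)^{1/2}\|\nabla Z\|\\
&\geq\int_\omega\psi W\,dy-C(1+\mathcal E+D)^{1/2}\|\nabla Z\|.
\end{align*}

Let $\varphi\in H^1_0(\omega)$ solve $-\Delta_y\varphi=\psi-\mu$. Multiplying by $U$ shows that $\av\varphi=0$. Testing \eqref{eq:W} with $\varphi$ thus eliminates $\Pi$ and gives
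\[
\int_\omega\psi W=\mu|\omega|V-K'=q\mu B-K',\qquad K=\frac1{\Pr}\int_\omega W\varphi.
\]
The function $K$ is bounded. Set $E=S-\Gamma m+K$ and $\sigma=c_1\eps$. By \eqref{eq:main} and Young's inequality,
\[
E'\geq\sigma E+(q\mu-\Gamma)B-C\eps(1+D+\mathcal E)\qquad\text{for }t\geq t_0.
\]

Fix $N\geq1$. For large $T$, choose $\eps$ so that $\sigma=N/T$. Then, with constants independent of $N$ and $T$, we have $E(t_0)\geq-C$ and $E(T)\leq CT$. Moreover, by \eqref{eq:dissipation},
\[
\int_{t_0}^Te^{-\sigma t}B\,dt\geq\frac{m(T/N)-m(t_0)}e\geq\frac{cT}N-C,\qquad\eps\int_0^T(1+D)\leq CN.
\]
Integrating the differential inequality from $t_0$ to $T$, we obtain
\[
Ce^{-N}T\geq\frac{cT}N-CN-\frac{CN}T\int_0^T\mathcal E.
\]
It remains to fix $N$ such that $Ce^{-N}\leq c/(2N)$, divide by $T$, and let $T\to\infty$.\qed

\subsection{Global existence and position of the flame (Theorem \ref{thm:existence})}
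The bounds on $m$ are contained in Proposition \ref{prop:global}. Since $h\leq1/q$, the definition of $X$ gives $m\leq C(1+X)$. Estimates \eqref{eq:edge} and \eqref{eq:xi} give $X\leq\xi+C\leq Cm$.

We construct a solution by discretizing time. Each step uses the following lemma, in which $\nabla\cdot b$ is defined by $\int b\cdot\nabla\varphi=-\int\varphi\,\nabla\cdot b$ for $\varphi\in H^1\cap W^{1,1}$.

\begin{lem}\label{lem:elliptic}
Let $b\in L^2+L^\infty$. Assume that $k$, $\alpha$ and $\tilde\alpha=\alpha-\nabla\cdot b$ are functions bounded above and below by positive constants, and let $0\leq g\in L^1\cap L^\infty$. Then the Neumann problem
\[
\alpha z+b\cdot\nabla z-\nabla\cdot(k\nabla z)=g
\]
has a weak solution $z\in H^1$ such that
\[
0\leq z\leq\sup\frac g\alpha,\qquad\int\tilde\alpha z\leq\int g,\qquad\int\frac{\alpha+\tilde\alpha}2z^2+k|\nabla z|^2=\int gz.
\]
\end{lem}

\begin{proof}
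The bilinear form is coercive on $C_c^\infty(\overline\Omega)$ for the $H^1$ norm. A Galerkin approximation in this space gives a solution $z\in H^1$. As $b\cdot\nabla z\in L^1+L^2$, all test functions in $H^1\cap L^\infty$ are admissible. Let $\phi$ be bounded, Lipschitz and nondecreasing with $\phi(0)=0$, and let $\Phi(z)=\int_0^z\phi$. Testing with $\phi(z)$ gives
\[
\int\alpha\big(z\phi(z)-\Phi(z)\big)+\tilde\alpha\Phi(z)+k\phi'(z)|\nabla z|^2=\int g\phi(z).
\]
The choice $\phi=-\min(z_-,1)$ shows that $z\geq0$. Let $M=\sup(g/\alpha)$. The choice $\phi=\min((z-M)_+,1)$, for which $z\phi-\Phi\geq M\phi$, shows that $z\leq M$. The choice $\phi=\min(z_+/\eta,1)$, with $\eta\to0$, gives the $L^1$ bound. The choice $\phi=\min(z_+,M)$ gives the energy identity.
\end{proof}

Let $\tau>0$ satisfy $\tau\sup f\leq1$. Suppose that $h,P\in H^1\cap L^1$ are given, with $h\geq0$, $\inf\rho>0$ for $\rho=1-qh$, and $0\leq P\leq1$. They determine $\theta$, $w$ and $Q$. Let $v=QUe_1+r$, with $r$ given by Lemma \ref{lem:stokes}, so that $\nabla\cdot v=qw$. We define the next values $h^+$, $\rho^+=1-qh^+$ and $P^+$ by the Neumann problems
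\begin{align*}
\frac{h^+-h}\tau+v\cdot\nabla h^+-\nabla\cdot\frac{\nabla h^+}\rho&=\rho^+w,\\
\rho\,\frac{P^+-P}\tau+j\cdot\nabla P^+-\kappa\Delta P^+&=w,\qquad\text{where }j=\rho^+v-\frac{\nabla\rho^+}\rho.
\end{align*}

Lemma \ref{lem:elliptic} applies to the first problem, with $\alpha=1/\tau+qw$ and $\tilde\alpha=1/\tau$. It gives $h^+\geq0$ and $\inf\rho^+\geq\inf\rho/(1+q\tau\sup f)$. The first equation is equivalent to $\nabla\cdot j=(\rho-\rho^+)/\tau$. So the lemma applies to the second problem, with $\alpha=\rho/\tau$ and $\tilde\alpha=\rho^+/\tau$. It gives
\[
0\leq P^+\leq\sup\big(P+\tau(1-P)f(\theta)\big)\leq1.
\]
The two integral estimates of the lemma yield
\begin{gather*}
\int(h^++\rho^+P^+)\leq\int(h+\rho P)+2\tau\int w,\\
\int\big((h^+)^2+\rho^+(P^+)^2\big)+2\tau\big(\|\nabla h^+\|^2+\kappa\|\nabla P^+\|^2\big)\leq\int(h^2+\rho P^2)+C\tau\int w.
\end{gather*}

We iterate from the initial values and interpolate by functions that are piecewise constant in time. Fix $T>0$. Since $w\leq Ch$, the following bounds on $(0,T)$ are uniform in $\tau$. The density is bounded away from zero. The functions $h$, $\theta$, $P$ and $\rho P$ are bounded in $L^\infty_t(L^1\cap L^\infty)\cap L^2_tH^1$. The function $Q$ is bounded, and $Q_x$ and $r$ are bounded in $L^2_tL^2$. In conservative form, the scheme reads
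\begin{gather*}
\frac{\rho^+-\rho}\tau+\nabla\cdot j=0,\qquad\frac{h^+-h}\tau+\nabla\cdot\Big(h^+v-\frac{\nabla h^+}\rho\Big)=w,\\
\frac{\rho^+P^+-\rho P}\tau+\nabla\cdot(jP^+-\kappa\nabla P^+)=w.
\end{gather*}
The difference quotients of $h$ and $\rho P$ are therefore bounded in $L^2_t(H^1)'$.

Piecewise constant functions that are bounded in $L^2_tH^1$, with difference quotients bounded in $L^2_t(H^1)'$, are relatively compact in $L^2_tL^2_{\rm loc}$ \cite[Theorem 1]{DJ}. Along a diagonal subsequence $\tau\to0$, the functions $h$ and $P$ thus converge almost everywhere, and $h^+$ and $P^+$ have the same limits. The same is then true of $\rho$, $\theta$ and $w$. The function $Q$ converges almost everywhere as well, because $Q(t,x)$ involves $w$ only on a bounded set. The gradients, $Q_x$ and $r$ converge weakly in $L^2$.

We may now pass to the limit in the conservative form of the scheme and in the linear conditions \eqref{eq:r}. With $u=v+q\nabla\theta$, the limits of the three fluxes are $\rho u$, $hu-\nabla\theta$ and $\rho Pu-\kappa\nabla P$. This gives \eqref{B} and \eqref{eq:weakS}. Finally, $h$ and $\rho P$ belong to $L^2_tH^1$ and have time derivatives in $L^2_t(H^1)'$. They are thus continuous with values in $L^2$, and the bound on the difference quotients shows that they take their initial values. The same follows for $\theta$ and $P$.\qed

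\begin{thebibliography}{99}
\bibitem{ABPE} V. Akkerman, V. Bychkov, A. Petchenko and L.-E. Eriksson. Accelerating flames in cylindrical tubes with nonslip at the walls. \emph{Combust. Flame} 145 (2006), 206--219.
\bibitem{ALBE} V. Akkerman, C. K. Law, V. Bychkov and L.-E. Eriksson. Analysis of flame acceleration induced by wall friction in open tubes. \emph{Phys. Fluids} 22 (2010), 053606. arXiv:1210.8041.
\bibitem{BCR} H. Berestycki, P. Constantin and L. Ryzhik. Non-planar fronts in Boussinesq reactive flows. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 407--437.
\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik. The Bramson logarithmic delay in the cane toads equations. \emph{Quart. Appl. Math.} 75 (2017), 599--634.
\bibitem{BPAE} V. Bychkov, A. Petchenko, V. Akkerman and L.-E. Eriksson. Theory and modeling of accelerating flames in tubes. \emph{Phys. Rev. E} 72 (2005), 046307.
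\bibitem{CKOR} P. Constantin, A. Kiselev, A. Oberman and L. Ryzhik. Bulk burning rate in passive-reactive diffusion. \emph{Arch. Ration. Mech. Anal.} 154 (2000), 53--91.
\bibitem{CKR} P. Constantin, A. Kiselev and L. Ryzhik. Fronts in reactive convection: bounds, stability, and instability. \emph{Comm. Pure Appl. Math.} 56 (2003), 1781--1803.
\bibitem{DJ} M. Dreher and A. J\"ungel. Compact families of piecewise constant functions in $L^p(0,T;B)$. \emph{Nonlinear Anal.} 75 (2012), 3072--3077.
\bibitem{Galdi} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}. Second edition, Springer, 2011.
\bibitem{G} L. Girardin. Persistence, extinction and spreading properties of non-cooperative Fisher--KPP systems in space-time periodic media. arXiv preprint, 2023.
\bibitem{HZ} F. Hamel and A. Zlato\v s. Speed-up of combustion fronts in shear flows. \emph{Math. Ann.} 356 (2013), 845--867.
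\bibitem{HLP} A. Henrot, I. Lucardesi and G. Philippin. On two functionals involving the maximum of the torsion function. \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1585--1604.
\bibitem{KM} V. N. Kurdyumov and M. Matalon. Critical conditions for flame acceleration in long adiabatic channels closed at their ignition end. \emph{Proc. Combust. Inst.} 36 (2017), 1549--1557.
\bibitem{LR} M. Lewicka and M. Raoofi. A stability result for the Stokes--Boussinesq equations in infinite 3d channels. arXiv:1208.4214.
\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}. Oxford University Press, 1998.
\bibitem{MS} A. Majda and J. Sethian. The derivation and numerical solution of the equations for zero Mach number combustion. \emph{Combust. Sci. Technol.} 42 (1985), 185--205.
\bibitem{MT} K. Masuda and K. Takahashi. Reaction-diffusion systems in the Gierer--Meinhardt theory of biological pattern formation. \emph{Japan J. Appl. Math.} 4 (1987), 47--58.
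\bibitem{Sh} K. I. Shchelkin. Influence of tube roughness on the formation and propagation of detonation in gases (in Russian). \emph{Zh. Eksp. Teor. Fiz.} 10 (1940), 823--827.
\bibitem{Sohr} H. Sohr. \emph{The Navier--Stokes Equations: An Elementary Functional Analytic Approach}. Birkh\"auser, 2001.
\bibitem{Z} A. Zlato\v s. Sharp asymptotics for KPP pulsating front speed-up and diffusion enhancement by flows. \emph{Arch. Ration. Mech. Anal.} 195 (2010), 441--453.
\end{thebibliography}
\end{document}
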